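\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{hyp}{Statement (P)}
\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\bA{{\mathbb A}}
\def\bL{{\mathbb L}}\def\cW{{\mathscr W}}
\def\Qb{\overline{\mathbb Q}}
\def\ba{{\mathbf a}}\def\bb{{\mathbf b}}\def\one{{\mathbf 1}}
\def\Fil{\mathrm{Fil}}\def\dR{\mathrm{dR}}
\def\sw#1{(\!(#1)\!)}
\def\wt#1{\widetilde{#1}}
\def\pr#1{\langle #1\rangle}

\begin{document}
\title[Transcendence of hypergeometric values]
{Hodge theory and the transcendence of special values of hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asakura, Otsubo and Terasoma found a condition under which certain values ${}_3F_2(1)$ are linear forms in logarithms, and conjectured that it is necessary. We deduce their conjecture from the period theorem recently announced by OpenAI, together with its analogue for hypergeometric series of every order at every algebraic point of the cut plane. From the same input we show that, for rational parameters outside finitely many proper subgroups, ${}_nF_{n-1}$ and its first $n-1$ derivatives are linearly independent over $\Qb$ at every non-zero real algebraic point $t<1$. Both results rest on unconditional non-vanishing theorems for the Hodge components of Euler's cycle of integration.
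\end{abstract}

\maketitle

\section{Introduction}

A transcendental hypergeometric function may take an elementary value at an algebraic point. Beukers and Wolfart \cite{BW} found that
$${}_2F_1\left({\frac1{12},\frac5{12}\atop\frac12};\frac{1323}{1331}\right)=\frac34\sqrt[4]{11}.$$
For $a,b,q\in\Q$ with $a,b,q,q-a,q-b,q-a-b\notin\Z$, Asakura, Otsubo and Terasoma \cite[Theorem 2.1]{AOT} proved that
\begin{equation}\label{aot}
B(a,b)\cdot{}_3F_2\left({a,b,q\atop a+b,q+1};1\right)
\end{equation}
belongs to $\Qb+\Qb\log\Qb^\times$ if
\begin{equation}\label{aot-cond}
\{sq\}+\{s(q-a-b)\}=\{s(q-a)\}+\{s(q-b)\}
\end{equation}
for every integer $s$ prime to the denominators. The logarithms were made explicit in many cases in \cite{AY}, \cite{Te}. It is conjectured in \cite[Conjecture 5.2]{AOT} that \eqref{aot-cond} is also necessary. This is a transcendence statement about a regulator of a Fermat surface.

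We study such questions for series of arbitrary order. For ${}_2F_1$ they were treated by Wolfart \cite{Wo}, who combined W\"ustholz's theorem on abelian integrals with a computation of Hodge types. In higher order the values are usually not abelian integrals. The method of $G$-functions gives linear independence, but only at points which are very close to $0$ in terms of their height (see \cite{DHK} and the references there).

In December 2026, OpenAI \cite{OAI} announced theorems which imply that algebraic relations among periods are preserved by the Mumford--Tate group. We call this statement (P). To apply it to a given integral, one has to know how the group moves the cycle of integration. The difficulty is that the group of an individual hypergeometric motive is not known, and it becomes small exactly where special evaluations occur. We show that the Hodge decomposition alone moves the cycle, without exceptional points. The reason is positivity, which becomes available after a Galois conjugation of the parameters.

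Granting (P), we obtain the following results.
\begin{itemize}
\item The conjecture of \cite{AOT} is true (Corollary \ref{cor}).
\item At any non-zero algebraic point of the cut plane, a hypergeometric series and its derivatives are all linear forms in logarithms if and only if the parameters satisfy an explicit interlacing condition (Theorem \ref{main1}).
\item Under an explicit condition satisfied by almost all parameters, ${}_nF_{n-1}$ and its first $n-1$ derivatives are linearly independent at every non-zero real algebraic $t<1$ (Theorem \ref{main2}).
\end{itemize}
For instance,
$$\sum_{k=0}^\infty\binom{2k}{k}^2\frac{1}{16^k(k+q)}\qquad\left(q\in\Q\setminus\tfrac12\Z\right)$$
is transcendental over the field generated by all logarithms of algebraic numbers. The period $f(z)=\sum_k(5k)!\,k!^{-5}z^k$ of the mirror quintic has $f(z),f'(z),f''(z),f'''(z)$ linearly independent over $\Qb$ for every non-zero real algebraic $z<5^{-5}$.

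We have not checked the proof of (P), and we name it as an assumption wherever it is used. The Hodge-theoretic Theorems \ref{hodge1} and \ref{hodge2} do not depend on it.

Section \ref{main-sect} contains the statements, and Section \ref{euler-sect} realizes the values as periods. The two main theorems are proved in Sections \ref{log-sect} and \ref{real-sect}. Section \ref{open-sect} lists what remains open.

\subsection*{Notations}
We put $\theta=t\,d/dt$ and $(a)_k=a(a+1)\cdots(a+k-1)$, and $B$ is the beta function. With $\{x\}$ the fractional part, let $\sw x=\{x\}-\frac12$ for $x\notin\Z$ and $\sw x=0$ for $x\in\Z$. The space $\Qb+\Qb\log\Qb^\times$ is spanned over $\Qb\subset\C$ by $1$ and all logarithms of non-zero algebraic numbers, including $2\pi i$.

\section{Main Theorems}\label{main-sect}

We begin with the transcendence input.

\begin{hyp}
Let $H$ be a finite direct sum of groups $H^i(X,D)$, where $X$ is a variety over $\Qb$ and $D$ is a closed subvariety. Let $\gamma_1,\dots,\gamma_m\in H_B^\vee\otimes\Qb$ and $\omega_1,\dots,\omega_m\in H_\dR$. If a polynomial over $\Qb$ vanishes at $(\pr{\gamma_j,\omega_j})_j$, then it vanishes at $(\pr{\kappa\gamma_j,\omega_j})_j$ for every complex point $\kappa$ of the Mumford--Tate group of the mixed Hodge structure $H_B$.
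\end{hyp}

This is a consequence of Grothendieck's period conjecture. It also follows from two announced theorems \cite{OAI}: relations among periods propagate along the orbit of the $\ell$-adic Galois group, and the identity component of the Zariski closure of that group is the Mumford--Tate group. We know these theorems through their applications in \cite[(8.1), (8.2)]{Is} and \cite[Section 4]{Xi}.

Let $\bL$ be the field generated over $\Qb$ by the periods of all $H^i(X,D)$ whose Hodge types are of the form $(p,p)$. It contains $\pi$, the logarithms of algebraic numbers and the multiple zeta values.

Fix $n\ge2$ and $\ba=(a_i)$, $\bb=(b_i)$ in $(\Q\setminus\Z_{\le0})^n$ such that
\begin{equation}\label{nonres}
a_i-b_j\notin\Z\qquad(1\le i,j\le n).
\end{equation}
Let $N$ be a common denominator, and put
$$F(t)=F(\ba;\bb;t)=\sum_{k=0}^\infty h_kt^k,\qquad h_k=\prod_{i=1}^n\frac{(a_i)_k}{(b_i)_k},\qquad\sigma=\sum_{i=1}^n(b_i-a_i).$$
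Thus $F={}_{n+1}F_n(1,\ba;\bb;t)$, and this is ${}_nF_{n-1}$ when $b_n=1$. We take the principal branch on $\C\setminus[1,\infty)$.

If $\sigma\notin\Z$, then $F=F_0+(1-t)^{\sigma-1}F_1$ with $F_0,F_1$ holomorphic at $1$, and we define $\theta^jF(1)=\theta^jF_0(1)$. This is the sum of $\sum k^jh_k$ if the series converges. In general it is the analytic continuation of this sum in the parameters, and also the constant term in the asymptotic expansion of the partial sums. (Expand $h_k$ in the powers $k^{-\sigma-m}$ and use the corresponding facts for $\sum k^{-w}$.)

Call $t\in\Qb^\times$ \emph{admissible} if $t\notin[1,\infty)$, or if $t=1$ and $\sigma\notin\Z$. Put $r=n$ if $t\ne1$ and $r=n-1$ if $t=1$.

For $s\in(\Z/N\Z)^\times$, consider the step function on $\R/\Z$
$$z_s(x)=\sum_{i=1}^n\bigl(\sw{x-sb_i}-\sw{x-sa_i}\bigr).$$
It has mean zero, rises by one at each $sa_i$ and falls by one at each $sb_i$. This is the zigzag which describes hypergeometric Hodge numbers \cite{CG}, \cite{Fe}. We say that a unit step from $z$ to $z+1$ has \emph{level} $z+\frac12$. For $t\neq1$, let $\Lambda_s(t)$ be the multiset of the levels of the $n$ rising steps. If $\sigma\notin\Z$, some rising step crosses the value $0$, and its level is $-\sw{s\sigma}$. We obtain $\Lambda_s(1)$ by deleting one copy of this level. The relevant condition is
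\begin{equation}\label{cond}
\text{all $r$ elements of $\Lambda_s(t)$ equal $z_s(0)$, for every $s\in(\Z/N\Z)^\times$.}
\end{equation}

\begin{thm}\label{main1}
Let $t$ be admissible.
\begin{enumerate}
\item[(i)] Assume {\rm(P)}. If \eqref{cond} fails, then at least one of $F(t),\theta F(t),\dots,\theta^{r-1}F(t)$ is transcendental over $\bL$.
\item[(ii)] If \eqref{cond} holds, and if $t\ne1$ or $n=2$, then these numbers all belong to $\Qb+\Qb\log\Qb^\times$.
\end{enumerate}
\end{thm}

For $t\neq1$, \eqref{cond} says that one of the $2n$ parameters is an integer and that the $sa_i$ and the $sb_i$ interlace on $\R/\Z$ for every $s$. The example of Beukers and Wolfart shows that the derivatives cannot be omitted in (i).

For $t=1$ and $n=2$ there is a single number and a single level. Since the two rising levels have sum $z_s(sa_1)+z_s(sa_2)$, the condition reads
\begin{equation}\label{cond2}
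\sum_{i,j}\sw{s(a_i-b_j)}+\sw{s\sigma}=\sum_i\bigl(\sw{sa_i}-\sw{sb_i}\bigr).
\end{equation}

\begin{cor}\label{cor}
Assume {\rm(P)}. If \eqref{aot-cond} fails for some $s$, then \eqref{aot} is transcendental over $\bL$. Hence \eqref{aot} lies in $\Qb+\Qb\log\Qb^\times$ if and only if \eqref{aot-cond} holds for all $s$.
\end{cor}

\begin{proof}
By Thomae's formula (see \cite[Section 2]{AOT}), continued analytically in $q$, the value \eqref{aot} equals
\begin{equation}\label{thomae}
\frac q{ab}\,F\bigl((1,a+b-q);(a+1,b+1);1\bigr).
\end{equation}
Here $\sigma=q+1\notin\Z$ and \eqref{nonres} holds. Condition \eqref{cond2} becomes
$$\sw{s(a-q)}+\sw{s(b-q)}+\sw{sq}=\sw{s(a+b-q)},$$
which is \eqref{aot-cond}.
\end{proof}

We call $(\ba,\bb)$ \emph{separated} if, for some $s\in(\Z/N\Z)^\times$, the $sa_i$ and the $sb_i$ lie in two disjoint arcs of $\R/\Z$.

\begin{thm}\label{main2}
Assume {\rm(P)}. Suppose that $b_n=1$ and that $(\ba,\bb)$ is separated. Then $F(t),\theta F(t),\dots,\theta^{r-1}F(t)$ are linearly independent over $\bL$ for every real admissible $t$.
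\end{thm}

In particular, $F$ has no real algebraic zero $t<1$, and $F'/F$ is transcendental at every non-zero real algebraic $t<1$.

The parameters are always separated when $\bb=(1,\dots,1)$. In general, the non-separated ones lie in finitely many proper closed subgroups of $(\R/\Z)^{2n-1}$. Indeed, the mean of a character $\chi$ over the conjugates of a torsion point $x$ has absolute value at most $1/\varphi(m)$, where $m$ is the order of $\chi(x)$. By Weyl's criterion, the conjugates become equidistributed as $x$ leaves every proper closed subgroup. They then meet the non-empty open set on which the $a_i$ and the $b_i$ lie in disjoint arcs.

\section{Preliminaries: Euler Integrals}\label{euler-sect}

\subsection{Contiguous series}
Fix an admissible $t$. Let $\cW$ be the $\Qb$-span of $1$ and all $\theta^jF(t)$, $j\ge0$. Put $P_a(x)=\prod(x+a_i)$ and $P_b(x)=\prod(x+b_i)$.

\begin{lem}\label{contig}
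The space $\cW$ is spanned by $1,F(t),\dots,\theta^{r-1}F(t)$. It depends only on $t$ and on the classes of $\ba$ and $\bb$ modulo $\Z^n$.
\end{lem}

\begin{proof}
For $R\in\Qb[x]$ put $TR=tP_a(x)R(x+1)-P_b(x-1)R(x)$. Since $P_b(k)h_{k+1}=P_a(k)h_k$, we have an identity of power series
\begin{equation}\label{tele}
\sum_k(TR)(k)\,h_kt^k=-P_b(-1)R(0),
\end{equation}
which persists at admissible points. The operator $T$ raises degrees by exactly $r$. For $t=1$ this is because it multiplies the leading coefficient by $\deg R+n-\sigma\ne0$. The first assertion follows.

Replacing $a_i$ by $a_i+1$, or $b_i$ by $b_i-1$, multiplies $h_k$ by a non-zero rational multiple of $k+a_i$, or of $k+b_i-1$. By \eqref{nonres}, $T1$ does not vanish at the root of this linear polynomial. So $\Qb[x]$ is spanned by $T1$ and the multiples of the linear polynomial, and $\cW$ is unchanged.
\end{proof}

\subsection{The mixed Hodge structure}
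In this subsection $t\in\C^\times$ is arbitrary, except that $\sigma\notin\Z$ if $t=1$. Put $I_0=\{i\mid a_i\in\Z\}$ and $I_\infty=\{i\mid b_i\in\Z\}$. One of these sets is empty. Let $U_i=\bA^1\setminus\{1\}$ for $i\in I_0$ and $U_i=\bA^1\setminus\{0,1\}$ otherwise. In $U=\prod U_i$, define
$$g=1-tx_1\cdots x_n,\qquad Z=\{g=0\},\qquad X=U\setminus Z,\qquad D=\bigcup_{i\in I_0}\{x_i=0\}.$$
A tilde denotes the inverse image in the \'etale $\mu_N$-covering
$$y^N=\prod_{i\notin I_0}x_i^{Na_i}\prod_{i=1}^n(1-x_i)^{N(b_i-a_i)}.$$
The covering depends on how the $a_i$ and the $b_i$ are numbered, whereas $F$ does not. Put
$$H=H^n(\wt X,\wt D),\qquad M=H^n(\wt U,\wt D).$$
For $s\in(\Z/N\Z)^\times$, a subscript $s$ indicates the eigenspace on which $\mu_N$ acts as on $y^s$. Since $X$ is affine, $H_{\dR,s}$ is spanned by the forms $\eta(\alpha,\beta)g^{-m}$ with $m\ge0$, where
$$\eta(\alpha,\beta)=\prod_{i=1}^nx_i^{\alpha_i-1}(1-x_i)^{\beta_i-\alpha_i-1}dx_i,$$
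$(\alpha,\beta)\equiv(s\ba,s\bb)$ modulo $\Z^{2n}$, and $\alpha_i\ge1$ for $i\in I_0$.

By the K\"unneth formula, $H^*(\wt U,\wt D)_s=M_s$ is a tensor product of $n$ lines. The Hodge type of the $i$th line is
\begin{equation}\label{types}
\begin{cases}(0,0)&\text{if }i\in I_0,\\ (1,1)&\text{if }i\in I_\infty,\\
(1,0)&\text{if }0<\{sa_i\}<\{sb_i\},\\ (0,1)&\text{if }0<\{sb_i\}<\{sa_i\}.\end{cases}
\end{equation}

\begin{lem}\label{weights}
\begin{enumerate}
\item[(i)] There is an exact sequence
$$0\to M_s\to H_s\to H^{n-1}(\wt Z)_s(-1)\to0,$$
whose last term has dimension $r$ and is pure of weight $n+1$.
\item[(ii)] If $I_\infty=\emptyset$, then $H_s=W_{n+1}H_s$.
\item[(iii)] Let $j\in I_\infty$, and let $X^+$ be obtained from $X$ by allowing $x_j=\infty$. Put $V=H^n(\wt X^+)$. Then $H_s=M_s\oplus V_s$, so that $V_s$ is pure of weight $n+1$. It contains $\eta(\alpha,\beta)g^{-m}$ if $\beta_j=1$ and $m\ge1$.
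\end{enumerate}
\end{lem}

\begin{proof}
(i) This is the Betti form of a result of Katz \cite[Section 8.4]{Ka}, and we recall the argument. Let $\mathscr L$ be the local system on $Z$ defined by $y^s$. Take a boundary point of $Z$ in its closure in $(\P^1)^n$. There are three cases.
\begin{itemize}
\item Some $x_i=0$ and some $x_j=\infty$. We rotate these two coordinates in opposite directions.
\item All coordinates lie in $\C^\times$, some $x_i=1$ and some $x_j\neq1$. We eliminate $x_j$ and rotate $1-x_i$.
\item $t=1$ and the point is $\one=(1,\dots,1)$. We rotate all the $\log x_i$ together.
\end{itemize}
In each case the circle acts on the intersections of $Z$ with small neighbourhoods of the point. The monodromy of $\mathscr L$ along the orbits has exponent $s(a_i-b_j)$, $s(b_i-a_i)$ or $s\sigma$ respectively, so it is non-trivial. Hence the cohomology of $\mathscr L$ on these intersections vanishes, and $H_c^*(\wt Z)_s=H^*(\wt Z)_s$.

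As $Z$ is smooth and affine, this cohomology is pure and concentrated in degree $n-1$. By inclusion--exclusion over the cosets $x_i=1$ of the torus, the Euler characteristic of $Z$ is $(-1)^{n-1}r$. Now use the Gysin sequence, noting that $Z\cap D=\emptyset$.

(ii) follows from (i) and \eqref{types}.

(iii) The covering extends to an \'etale covering over $x_j=\infty$. The hypersurface $Z$ remains closed because $I_0=\emptyset$. The $j$th factor is now $\P^1\setminus\{0,1\}$ with a non-trivial local system, which has no cohomology. So the residue map identifies $V_s$ with the last term of (i). The stated forms are regular along $x_j=\infty$.
\end{proof}

\subsection{The cycle of integration}
Suppose further that $t\notin(1,\infty)$. Take the closure of the cube $(0,1)^n$ in $\bA^n$, blown up at $\one$ if $t=1$. It is a compact manifold with corners which does not meet the closure of $Z$. Each face lies in $D$ or in a divisor around which $y^s$ has non-trivial monodromy. So the cube can be regularized as in \cite[Section 3.2]{AK}. This gives classes $\gamma_s\in H_{B,s}^\vee$ with coefficients in $\Q(\mu_N)$, which are \emph{Galois conjugate to one another}.

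The pairing with $\gamma_s$ is the integral over the cube, continued analytically in the exponents if it diverges. Expanding $g^{-m}$, we get
\begin{equation}\label{period}
\pr{\gamma_s,\eta(\alpha,\beta)g^{-m}}=\sum_{k=0}^\infty\frac{(m)_k}{k!}\prod_{i=1}^nB(\alpha_i+k,\beta_i-\alpha_i)\,t^k,
\end{equation}
where the right side is continued as in Section \ref{main-sect}. In particular $\gamma_s$ does not vanish on $M_s$. Put $\Omega=\pr{\gamma_1,\eta(\ba,\bb)}=\prod B(a_i,b_i-a_i)$. For admissible $t$, Lemma \ref{contig} gives
\begin{equation}\label{span}
\pr{\gamma_1,H_{\dR,1}}\subset\Omega\,\cW.
\end{equation}

\subsection{The use of (P)}
Let $H_\C=\bigoplus I^{p,q}$ be Deligne's bigrading \cite[Section 3.1]{PS}. It splits the Hodge filtration $\Fil$ and the weight filtration $W$. Let $\lambda(u)$, for $u\in\C^\times$, act on $I^{p,q}$ by $u^{p-q}$. Let $K$ be the smallest $\Q$-subgroup of $\mathrm{GL}(H_B)$ through which $\lambda$ factors. It is connected, and it lies in the Mumford--Tate group because the bigrading is functorial and compatible with tensor products. Thus $K$ preserves $H_s$, $M_s$ and $V_s$.

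\begin{lem}\label{transfer}
Assume {\rm(P)}, and let $t$ be admissible. Let $\omega_1,\dots,\omega_m\in H_{\dR,1}$. A polynomial over $\bL$ which vanishes at $(\pr{\gamma_1,\omega_j})_j$ vanishes at $(\pr{\kappa\gamma_1,\omega_j})_j$ for all $\kappa\in K(\C)$.
\end{lem}

\begin{proof}
After clearing denominators, the coefficients are polynomials over $\Qb$ in the periods of some $H'$ having only types $(p,p)$. The cocharacter $\lambda$ is trivial on $H'$. So the Mumford--Tate group of $H\oplus H'$ contains $K\times\{1\}$, and (P) applies.
\end{proof}

\section{First Theorem: Logarithmic Forms}\label{log-sect}

Theorem \ref{main1} (i) will follow from the next result, which is unconditional.

\begin{thm}\label{hodge1}
Let $t$ be admissible, and suppose that $\ell=\min\Lambda_s(t)$ is smaller than $z_s(0)$. Then, for a suitable numbering of the $a_i$ and of the $b_i$, the class $\gamma_s$ is not an eigenvector of $\lambda$.
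\end{thm}

\subsection{Forms in the top Hodge filtration}
Call $(\alpha,\beta)\equiv(s\ba,s\bb)$ \emph{reduced} if there is $c\in(0,1)$ with
$$c<\alpha_i<\beta_i<c+1\qquad(1\le i\le n).$$
Any integer entry is then equal to $1$. Put $\omega=\eta(\alpha,\beta)/g$ and $\tau=\sum(\beta_i-\alpha_i)$. Note that $\tau\notin\Z$ if $t=1$.

\begin{lem}\label{logform}
Let $(\alpha,\beta)$ be reduced.
\begin{enumerate}
\item[(i)] If $t\ne1$ or $\tau>1$, then $\omega\in\Fil^nH_s$.
\item[(ii)] If $t=1$, and $\omega'=\omega\prod_{i\in I}x_i$ also comes from a reduced pair, then $\omega-\omega'\in\Fil^nH_s$.
\item[(iii)] If $t=1$, then $\omega\in\Fil^{n-1}H_s$.
\end{enumerate}
\end{lem}

\begin{proof}
We use a normal crossing compactification of $(\wt X,\wt D)$ which maps to $(\P^1)^n$. Recall that a closed $C^\infty$ logarithmic form, which vanishes on $\wt D$ and has at least $p$ holomorphic differentials in each term, represents a class in $\Fil^p$ (see \cite[Chapters 4 and 5]{PS}). Put
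$$\eta_0=\prod\frac{dx_i}{x_i(1-x_i)},\quad\rho=\prod(1+|x_i|),\quad\Pi=|x_1\cdots x_n|,\quad\delta=\sum\frac{|1-x_i|}{1+|x_i|}.$$
Consider the $2^n$ products whose $i$th factor is $d\log\frac{x_i}{1-x_i}$ or $d\log(1-x_i)$. Their absolute values add up to $\rho|\eta_0|$. Consider also the products in which one factor is replaced by $d\log g$. Their absolute values add up to $|t|\Pi\delta|g|^{-1}\rho|\eta_0|$. All these forms are logarithmic.

On the other hand, $|x|^{\alpha_i}|1-x|^{\beta_i-\alpha_i}\le2|x|^c(1+|x|)$, and $\Pi^c\le1+\Pi$. Therefore
$$|\omega|\le2^n(1+\Pi)|g|^{-1}\rho|\eta_0|.$$
The quotient $(|g|+\Pi\delta)/(1+\Pi)$ can tend to $0$ only if $x_1\cdots x_n\to1/t$ and $\delta\to0$, that is, only if $t=1$ and $x\to\one$. Away from this case, $|\omega|$ is bounded by a constant times a sum of absolute values of logarithmic forms, so $\omega$ is logarithmic. This proves (i) for $t\ne1$.

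Let $t=1$. Near $\one$ put $\xi_i=-\log x_i$. Then $\omega$ is a holomorphic multiple of
$$\omega_0=\frac{\prod\xi_i^{\beta_i-\alpha_i-1}d\xi_i}{\xi_1+\dots+\xi_n},$$
and we choose the sign of $\omega_0$ so that the multiplier is $1$ at $\one$. After blowing up $\one$, the boundary has normal crossings there. The form $\omega_0$ becomes $e^{\tau-1}$ times a bounded multiple of a logarithmic form, where $e$ is a local equation of the exceptional divisor. So $\omega$ is logarithmic if $\tau>1$. For any $\tau>0$, the forms $\omega-\omega'$ and $\omega-\omega_0$ are logarithmic near $\one$, since they contain an extra factor $e$. This proves (i) and (ii).

The form $\omega_0$ is homogeneous of degree $\tau-1\neq0$. Hence $\omega_0=d\nu$, where $\nu$ is the contraction of $\omega_0/(\tau-1)$ with $\sum\xi_i\partial/\partial\xi_i$. This vector field is tangent to the boundary, so $\nu$ is logarithmic away from $\one$. Let $\psi$ be a cut-off function equal to $1$ near $\one$. Then $\omega-d(\psi\nu)$ is logarithmic of type $(n,0)+(n-1,1)$, which proves (iii).
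\end{proof}

\subsection{Proof of Theorem \ref{hodge1}}
Write $z=z_s$ and $\mu=\min z$. Choose $c\in(0,1)$ with $z(c)=\mu$. Let $\alpha_i$ and $\beta_i$ be the representatives of $sa_i$ and $sb_i$ in $(c,c+1)$, and number both sequences increasingly. Since $z\ge\mu$, we have $\alpha_i<\beta_i$, so $(\alpha,\beta)$ is reduced. Away from the jumps,
\begin{equation}\label{count}
z(x)-\mu=\#\{i\mid\alpha_i<x<\beta_i\}\qquad(c<x<c+1).
\end{equation}
Integration gives $\tau=-\mu$. Let $(p_0,q_0)$ be the type of $M_s$. Formula \eqref{count} remains valid at $x=1$ if end points are counted with weight $\frac12$. Comparing with \eqref{types}, we find
$$p_0-q_0=n-2(z(0)-\mu).$$

Put $p=n-(\ell-\mu-\frac12)$. It is enough to find a class in $\Fil^p\cap W_{n+1}$ on which $\gamma_s$ does not vanish. Indeed, $\gamma_s$ is then non-zero on some $I^{p',q'}$ with
$$p'-q'\ge2p-n-1=n-2(\ell-\mu)>p_0-q_0,$$
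and it is also non-zero on $M_s\subset I^{p_0,q_0}$. The forms attached to reduced pairs lie in $W_{n+1}$ by Lemma \ref{weights} (ii) and (iii). If $t=1$, the deleted level is the lowest one exactly when $\tau<1$. So there are three cases.

\smallskip
\emph{Case 1: $t\ne1$ or $\tau>1$.} Here $\ell=\mu+\frac12$ and $p=n$, and we take $\omega$. Its integral over the cube converges, and $\eta(\alpha,\beta)$ is a positive measure. The values of $g$ lie on the open segment from $1$ to $1-t$. Hence those of $1/g$ lie in an open half-plane bounded by a line through $0$, and $\pr{\gamma_s,\omega}\ne0$.

\smallskip
\emph{Case 2: $t=1$, $\tau<1$, and at least two rising steps have level $\mu+\frac12$.} Again $p=n$. The minimum of $z$ is attained on at least two arcs. We may therefore choose $c$ so that some $c'\in(c,1)$ lies on another such arc. The set $I=\{i\mid\beta_i<c'\}$ is non-empty. Adding $1$ to $\alpha_i$ and $\beta_i$ for $i\in I$ gives a pair which is reduced with respect to $c'$. The form $(1-\prod_{i\in I}x_i)\omega$ lies in $\Fil^n$ by Lemma \ref{logform} (ii), and its integral over the cube is convergent and positive.

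\smallskip
\emph{Case 3: $t=1$, $\tau<1$, and only one rising step has level $\mu+\frac12$.} Here $\ell=\mu+\frac32$ and $p=n-1$. We take $\omega$, using Lemma \ref{logform} (iii). Its integral diverges. By \eqref{period}, $\pr{\gamma_s,\omega}$ is a positive multiple of
$$S=\lim_{m\to\infty}\Bigl(\sum_{k<m}u_k-\frac{m^{1-\tau}}{1-\tau}\Bigr),\qquad u_k=\prod_i\frac{\Gamma(k+\alpha_i)}{\Gamma(k+\beta_i)}=k^{-\tau}\bigl(1+O(k^{-1})\bigr).$$
We show that $S<0$. On $(c,c+1)$ the function $z-\mu$ vanishes outside $[\alpha_1,\beta_n]$. It is at least $1$ on $(\alpha_1,\beta_n)$, it is at least $2$ on some subinterval, and its integral is $\tau$. Since $z(0)>\mu$, we have $\beta_n\ge1$.

Subtract from $z-\mu$ the characteristic function of $(\beta_n-\tau,\beta_n)$. The difference is non-zero, has integral zero, and is $\le0$ to the left of $\alpha_1$ and $\ge0$ to the right. As $1/(k+x)$ is decreasing in $x$,
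$$\log\frac{u_k}{u_{k+1}}=\int_{\alpha_1}^{\beta_n}\frac{z(x)-\mu}{k+x}\,dx<\log\frac{k+\beta_n}{k+\beta_n-\tau}.$$
With $v_k=(k+\beta_n-1)u_k$, this says that $w_k=v_{k+1}-v_k-(1-\tau)u_k$ is positive. Since $v_m=m^{1-\tau}+o(1)$ and $v_0\ge0$, we obtain
$$(1-\tau)S=-v_0-\sum_{k=0}^\infty w_k<0.$$
This completes the proof of Theorem \ref{hodge1}. \qed

\subsection{Proof of Theorem \ref{main1} (i)}
We have $z_{-s}(x)=-z_s(-x)$, and so $\Lambda_{-s}(t)=-\Lambda_s(t)$. Hence, if \eqref{cond} fails, some $s$ satisfies the hypothesis of Theorem \ref{hodge1}. Number the parameters as in that theorem.

Suppose that $F(t),\dots,\theta^{r-1}F(t)$ are algebraic over $\bL$. Let $\eta=\eta(\ba,\bb)$ and $\xi\in H_{\dR,1}$. By Lemma \ref{contig} and \eqref{span}, $\pr{\gamma_1,\xi}/\pr{\gamma_1,\eta}$ is a root of a non-zero polynomial over $\bL$. The function
$$\kappa\longmapsto\pr{\kappa\gamma_1,\xi}/\pr{\kappa\gamma_1,\eta}$$
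is regular on $K_\C$, because $K$ acts on the line $M_1$ by a character. By Lemma \ref{transfer}, its values are roots of the same polynomial. Since $K$ is connected, it is constant.

This holds for all $\xi$, so $K$ preserves the line $\C\gamma_1$. As $K$ is defined over $\Q$, it also preserves the conjugate line $\C\gamma_s$. This contradicts Theorem \ref{hodge1}. \qed

\subsection{Proof of Theorem \ref{main1} (ii)}
This part uses only known results and standard arguments. Let first $t=1$ and $n=2$. Condition \eqref{cond}, read modulo $\Z$, shows that the number of integer parameters is odd. So there is exactly one, and we may take it to be $1$ by Lemma \ref{contig}. If it is an $a_i$, the assertion is \cite[Theorem 2.1]{AOT}, through \eqref{thomae}. If $b_2=1$, then
$$F(1)=\frac{\Gamma(b_1)\Gamma(b_1-a_1-a_2)}{\Gamma(b_1-a_1)\Gamma(b_1-a_2)},$$
and \eqref{cond2} is the Koblitz--Ogus criterion \cite{KO} for this number to be algebraic.

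Let $t\neq1$. By \eqref{tele}, we have $LF=P_b(-1)$, where $L=P_b(\theta-1)-tP_a(\theta)$. By \cite[Theorem 4.8]{BH}, $L$ has a finite irreducible monodromy group $G$. If the integer parameter is a $b_j$, we may take $b_j=1$, and $F$ is an algebraic function.

Suppose that it is an $a_i$ (for $n=2$, this case is due to \cite{AO}). Let $y_j\in t^{-b_j}\Q((t))$ be a basis of solutions of $L$. Variation of constants gives $\theta^mF=\sum_j\theta^my_j\int\xi_j$ for $m<n$, with primitives $\int\xi_j\in t^{b_j}\Q((t))$. The $\xi_j$ are regular differentials on the $G$-covering $C^\circ$ of $\P^1\setminus\{0,1,\infty\}$, and they span an irreducible representation of $G$. The local invariants of this representation at $0$, $1$, $\infty$ have codimensions $n$, $1$, $n-1$. So its multiplicity in $H^1$ of the complete curve $C$ is $n+1+(n-1)-2n=0$, and the same holds for its Galois conjugates.

The corresponding idempotent $\varepsilon\in\Q[G]$ therefore annihilates $\mathrm{Pic}^0(C)\otimes\Q$, and $\varepsilon H^1_\dR(C^\circ)$ is spanned by logarithmic differentials of units. Thus $\xi_j=du+\sum c_\nu\,d\log v_\nu$ over $\Qb$. Expansion at a point above $0$ shows that the constants of integration lie in $\Qb+\Qb\log\Qb^\times$, and the assertion follows. \qed

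\section{Second Theorem: Positivity on the Real Axis}\label{real-sect}

In this section $b_n=1$, and $V$ is defined by Lemma \ref{weights} (iii) with $j=n$. We restrict $\gamma_s$ to $V_s$. The following result is again unconditional.

\begin{thm}\label{hodge2}
Suppose that the $sa_i$ and the $sb_i$ lie in disjoint arcs. Let $t\le1$ be real and non-zero, with $\sigma\notin\Z$ if $t=1$. Then $V_s$ is a sum of $r$ lines of distinct Hodge types, and $\gamma_s$ is non-zero on each of them.
\end{thm}

\subsection{The variation of Hodge structure}\label{vhs}
As $t$ varies in $\C\setminus\{0,1\}$, the spaces $\bigoplus_sV_s$ form a polarizable variation of rational Hodge structure, and each $V_s$ has rank $n$. Take any $s$, and any $(\alpha,\beta)\equiv(s\ba,s\bb)$ with $\beta_n=1$ and no entry in $\Z_{\le0}$. Put $\omega=\eta(\alpha,\beta)/g$. By \eqref{period}, $\pr{\gamma_s,\omega}$ is a non-zero multiple of $F(\alpha;\beta;t)$. This function satisfies the hypergeometric equation of order $n$, whose monodromy is irreducible \cite[Proposition 3.3]{BH}. Comparing ranks, we see that
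\begin{equation}\label{sol}
\delta\mapsto\pr{\delta,\omega}\ \text{ identifies $V_s^\vee$ with the local system of solutions.}
\end{equation}
In particular $\omega,\theta\omega,\dots,\theta^{n-1}\omega$ is a basis of $V_s$ at every $t\ne0,1$.

Now let $s$ be as in Theorem \ref{hodge2}. We choose $(\alpha,\beta)$ reduced, with $\alpha_i<\beta_j$ for all $i,j$. Such a choice is possible for $-s$ as well. By Lemma \ref{logform} (i) and complex conjugation, both $(n,1)$ and $(1,n)$ occur as Hodge types in $V_s$. No intermediate type is missing, since otherwise Griffiths transversality would make a proper non-zero step of $\Fil$ flat. So the $n$ Hodge numbers are all $1$, and $\Fil^{n-j}$ is spanned by $\omega,\dots,\theta^j\omega$.

The polarization gives a flat Hermitian form $\Psi$ on $V_s$ with $\Psi(\omega,\omega)>0$. By irreducibility it is unique up to a positive factor. Orthogonalizing the $\theta^j\omega$, we obtain vectors $e_0,\dots,e_{n-1}$ which span the Hodge lines and satisfy
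$$\Psi(e_j,e_j)=(-1)^j,\qquad e_j\equiv c_j\theta^j\omega\pmod{\Fil^{n-j+1}},\qquad c_j>0.$$

Let $t$ vary in $(0,1)$ or in $(-\infty,0)$. The differential equation has real coefficients, so by uniqueness the matrix of $\Psi$ in the basis $\theta^j\omega$ is real. Differentiating the relations $\Psi(e_i,e_j)=\pm\delta_{ij}$ then gives
$$\theta e_j=A_{j-1}e_{j-1}+A_je_{j+1},$$
where $A_j=c_j/c_{j+1}>0$ for $0\le j\le n-2$, and $A_{-1}=A_{n-1}=0$. The two coefficients have the same sign because the signs of $\Psi$ alternate. Hence the real functions $\phi_j=\pr{\gamma_s,e_j}$ satisfy
\begin{equation}\label{jacobi}
\frac{d\phi_j}{d\log|t|}=A_{j-1}\phi_{j-1}+A_j\phi_{j+1}.
\end{equation}
This is a totally positive system in the sense of Schwarz \cite{Sc}. Note that $\phi_0>0$, being the integral of a positive form.

\subsection{Proof of Theorem \ref{hodge2} for $t\ne1$}
Suppose first that the $\beta_j$ are distinct. The monodromy at $0$ then has order dividing $N$. After the substitution $t=u^N$, the variation extends across $u=0$, and the monodromy acts on the central fibre by an automorphism of Hodge structures \cite[Section 4]{Sch}. The class $\gamma_s$ spans the invariant line, so it has pure Hodge type at $u=0$.

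The $A_j$ are the norms of the components of the Higgs field evaluated on $\theta$. Hence they are $O(|t|^{1/N})$, and they are integrable against $d\log|t|$ near $0$. It follows that $(\phi_j)$ has a limit as $t\to0$, with exactly one non-zero entry. Solving \eqref{jacobi} from $0$ by Picard iteration shows that all $\phi_j$ have weakly the same sign. Thus $\phi_j\ge0$.

In general, fix $t$ and normalize $\Psi(\omega,\omega)=1$ there. Approximate $(\alpha,\beta)$ by reduced rational parameters with $\beta_n=1$ and distinct $\beta_j$. The monodromy matrices in the basis $\theta^j\omega$ converge. So do the forms $\Psi$, because the invariant form of the limit is unique up to a scalar. Hence the coordinates of the $e_j$ converge, and so do the $\phi_j(t)$, by \eqref{period}. Again $\phi_j\geq0$ on both intervals.

If $\phi_j(t)=0$, then $t$ is a minimum of $\phi_j$, and \eqref{jacobi} forces the neighbouring components to vanish at $t$. By induction $\phi_0(t)=0$, which is false. So all $\phi_j$ are positive. \qed

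\subsection{Proof of Theorem \ref{hodge2} for $t=1$}\label{atone}
The monodromy at $1$ is a pseudo-reflection of finite order, as $\sigma\notin\Z$. So the variation extends after a finite base change. Let $V_s^{\lim}$ be the central fibre. By \eqref{jacobi} the $\phi_j$ increase on $(0,1)$. Hence the limit of $\gamma_s$ is non-zero on all $n$ Hodge lines of $V_s^{\lim}$. The monodromy preserves these lines and is trivial on $n-1$ of them. So the invariant component $\gamma'$ of $\gamma_s$ is non-zero on $n-1$ Hodge lines.

Write $V_s|_1$ and $\gamma_s|_1$ for the objects at $t=1$. A compact cycle which avoids $Z$ at $t=1$ avoids it for nearby $t$. This defines a map
$$\mathrm{sp}\colon(V_s|_1)^\vee\to(V_s^{\lim})^\vee,$$
with image in the invariants. By Poincar\'e duality it is the specialization map for cohomology with compact supports, and so it is a morphism of Hodge structures \cite{Sa}.

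The function $\pr{\mathrm{sp}(\gamma_s|_1),\omega}$ is holomorphic at $1$. By \eqref{period}, it has the same derivatives there as the holomorphic part of $\pr{\gamma_s,\omega}$. By \eqref{sol}, $\mathrm{sp}(\gamma_s|_1)=\gamma'$. Therefore $\gamma_s|_1$ has non-zero components in $n-1$ distinct Hodge types. Since $\dim V_s|_1=n-1$, the theorem follows. We see also that $\mathrm{sp}$ is an isomorphism onto the invariants. \qed

\subsection{Proof of Theorem \ref{main2}}
Put $\omega=\eta(\ba,\bb)/g\in V_1$, so that $\pr{\gamma_1,\theta^j\omega}=\Omega\,\theta^jF(t)$. We claim that the classes $\theta^j\omega$, $j<r$, are linearly independent. For $t\neq1$ this was shown in Subsection \ref{vhs}. For $t=1$, the last statement of Subsection \ref{atone} holds for $s=1$ by Galois conjugation. So every solution holomorphic at $1$ comes from a cycle at $t=1$. The claim follows because these solutions have exponents $0,1,\dots,n-2$.

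Take $s$ as in Theorem \ref{hodge2}. The characters of $\lambda$ on $V_s^\vee$ are distinct, and $\gamma_s$ has a non-zero component in each eigenspace. So $K(\C)\gamma_s$ spans $V_s^\vee$. As $K$ is defined over $\Q$, the orbit $K(\C)\gamma_1$ spans $V_1^\vee$.

Suppose that $\sum_{j<r}l_j\theta^jF(t)=0$ with $l_j\in\bL$. By Lemma \ref{transfer}, this orbit annihilates $\sum l_j\theta^j\omega$. Hence all $l_j$ vanish. \qed

\section{Open Problems}\label{open-sect}

At $t=1$ our criterion is complete only for $n=2$, and integral $\sigma$ has been excluded. For larger $n$, condition \eqref{cond} predicts Hodge classes on varieties which are not visibly dominated by Fermat varieties.

\begin{prob}
Prove Theorem \ref{main1} {\rm(ii)} for $t=1$ and $n\ge3$, and extend both main theorems to $t=1$ with $\sigma\in\Z$.
\end{prob}

For separated parameters, the two extreme Hodge components of $\gamma_s$ are non-zero on the whole cut plane, by the argument of Case 1 in Section \ref{log-sect} applied to $s$ and $-s$. For the intermediate components we needed the real structure.

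\begin{prob}
Does Theorem \ref{hodge2} hold for all $t\in\C^\times\setminus[1,\infty)$?
\end{prob}

An affirmative answer would remove the word ``real'' from Theorem \ref{main2}.

\begin{thebibliography}{99}
\bibitem{AK} K. Aomoto and M. Kita, \emph{Theory of hypergeometric functions}, Springer, 2011.
\bibitem{AO} M. Asakura and N. Otsubo, A functional logarithmic formula for the hypergeometric function ${}_3F_2$, Nagoya Math. J. \textbf{236} (2019).
\bibitem{AOT} M. Asakura, N. Otsubo and T. Terasoma, An algebro-geometric study of special values of hypergeometric functions ${}_3F_2$, Nagoya Math. J. \textbf{236} (2019).
\bibitem{AY} M. Asakura and T. Yabu, Explicit logarithmic formulas of special values of hypergeometric functions ${}_3F_2$, Commun. Contemp. Math. \textbf{22} (2020).
\bibitem{BH} F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, Invent. Math. \textbf{95} (1989), 325--354.
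\bibitem{BW} F. Beukers and J. Wolfart, Algebraic values of hypergeometric functions, in: \emph{New advances in transcendence theory}, Cambridge Univ. Press, 1988.
\bibitem{CG} A. Corti and V. Golyshev, Hypergeometric equations and weighted projective spaces, Sci. China Math. \textbf{54} (2011).
\bibitem{DHK} S. David, N. Hirata-Kohno and M. Kawashima, Generalized hypergeometric $G$-functions take linear independent values, preprint, 2022.
\bibitem{Fe} R. Fedorov, Variations of Hodge structures for hypergeometric differential operators and parabolic Higgs bundles, Int. Math. Res. Not. (2018).
\bibitem{Ka} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. \textbf{124}, Princeton Univ. Press, 1990.
\bibitem{KO} N. Koblitz and A. Ogus, Algebraicity of some products of values of the $\Gamma$ function, Proc. Sympos. Pure Math. \textbf{33}, Part 2 (1979), 343--346.
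\bibitem{Is} \emph{Odd Ising periods and their algebraic relations}, arXiv:2612.33855.
\bibitem{OAI} OpenAI, theorems on periods and Mumford--Tate groups, announced with a Lean development, December 2026. Cited here through \cite{Is} and \cite{Xi}.
\bibitem{PS} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.
\bibitem{Sa} M. Saito, Mixed Hodge modules, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.
\bibitem{Sch} W. Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. \textbf{22} (1973), 211--319.
\bibitem{Sc} B. Schwarz, Totally positive differential systems, Pacific J. Math. \textbf{32} (1970), 203--229.
\bibitem{Te} T. Terasoma, Period integral of open Fermat surfaces and special values of hypergeometric functions, preprint, 2018.
\bibitem{Wo} J. Wolfart, Werte hypergeometrischer Funktionen, Invent. Math. \textbf{92} (1988), 187--216.
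\bibitem{Xi} Li Xiang, Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values, arXiv:2612.21001.
\end{thebibliography}

\end{document}
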